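\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\su{\mathfrak{su}}
\def\SU{\operatorname{SU}}
\def\GO{\operatorname{O}}
\def\Tr{\operatorname{Tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\one{\mathbf{1}}
\def\sm{$\sigma$-model}

\begin{document}
\title{The Smallest K3 Surface in String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the moduli space of conformal field theories on a K3 surface contains a unique analogue of the self-dual circle. It is the $\su(2)^6$ model studied by Gaberdiel, Taormina, Volpato and Wendland. Its lightest non-BPS primary has dimension 1, while every other K3 theory has a non-BPS scalar of dimension less than 1. It is also the unique minimum of the partition function on every rectangular torus. The proof uses the axioms of superconformal field theory and assumes nothing about the shape of the moduli space. It follows that a type II string on any K3 surface has, at tree level, a massive graviton with $\alpha'm^2\leq2$, and that this bound is attained at exactly one point.
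\end{abstract}

\tableofcontents

\section{Introduction}\label{s:int}

One of the first lessons of duality is that a string cannot see an arbitrarily small circle. As the radius shrinks the winding modes replace the momentum modes, and the lightest of them is heaviest at the self-dual radius. The moduli space therefore has a ``smallest'' point. Our purpose is to find the corresponding point for a K3 surface.

Aspinwall's lectures \cite{Asp}, following \cite{Sei,AM}, describe the moduli space of K3 \sm s as
\begin{equation}
 \mathcal{M}_\sigma=\GO(\Gamma_{4,20})\backslash\GO(4,20)/(\GO(4)\times\GO(20)),
 \label{eq:M}
\end{equation}
and build the type IIA and IIB moduli spaces upon it. This description, refined in \cite{NW}, has two limitations. It rests on assumptions, namely that the deformations are effective and that the moduli space is complete and Hausdorff. Also, unlike its counterpart for a torus, it does not give the conformal weights. Away from special loci the non-BPS spectrum is unknown. The volume is a poor substitute, since it depends on a choice of null vector in $\Gamma_{4,20}$.

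We will use two measures of size which need no such choice. One is the dimension, $\Delta_1$, of the lightest non-BPS primary. At large volume this is $\alpha'/2$ times the first eigenvalue of the Laplacian. The other is the Neveu--Schwarz partition function, $Z$, on a rectangular torus $\tau=iy$. At large volume this is proportional to the volume. We will prove that
\begin{equation}
 \Delta_1\leq1\qquad\text{and}\qquad
 Z\geq\frac{\theta_3(iy)^{12}}{\eta(iy)^{12}}-24\quad\text{for all }y>0.
 \label{eq:main}
\end{equation}
On the square torus the second bound reads $Z\geq40$. Equality in either bound, even for a single $y$, forces the theory to be the ``GTVW model'' of \cite{GTVW}. We neither use nor prove (\ref{eq:M}). The result holds at every nonsingular point of that space, and on any further component which may exist.

Let us say what was known. Modular invariance was applied to Calabi--Yau \sm s and other superconformal theories in \cite{KO,FK,BLS}. For K3 the closest work is that of Lin, Shao, Simmons-Duffin, Wang and Yin \cite{LSSWY}, who obtained numerical bounds on the non-BPS operators in the product of two BPS operators. On the 16-dimensional locus of orbifolds $T^4/\Z_2$, the inequalities (\ref{eq:main}) follow from the universal optimality of the $E_8$ lattice \cite{CKMRV}, as we explain in section \ref{s:II}. To our knowledge the sharp bounds for all K3 theories, and the uniqueness, are new.

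The methods owe a good deal to earlier work. We will see that the difference of two K3 partition functions behaves like a bosonic partition function with $c=4$. In that setting the sharp gap was found numerically in \cite{CLWY} and proved by Hartman, Maz\'a\v c and Rastelli \cite{HMR}, who related the torus to four-point functions on a line. The idea of bounding such a four-point function by a positive dispersion relation is due to Paulos \cite{Pau}. We borrow his fermionic relation for external dimension $\frac12$ (see also \cite{BF}). The uniqueness argument adapts the trace identity of Schellekens \cite{Sch}, and combines the relation between supercurrents and quantum codes found by Harvey and Moore \cite{HM} with a theorem of Rains \cite{Rai}.

In section \ref{s:K3} we state the axioms and compare an arbitrary K3 theory with the GTVW model. In section \ref{s:disp} we write the difference as a sum of non-negative terms, which gives (\ref{eq:main}). Section \ref{s:un} treats the case of equality, and section \ref{s:II} returns to string theory.

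\section{K3 Theories}\label{s:K3}

\subsection{Definition}\label{ss:def}

By a {\em K3 theory\/} we mean an $N=(4,4)$ superconformal field theory with $c=\bar c=6$ and the following standard properties (compare \cite{NW,Wen}). All states and traces are in the NS-NS sector. The other sectors are given by spectral flow.
\begin{enumerate}
\item The theory is unitary, the vacuum is unique, and
\begin{equation}
 Z(\tau,\sigma)=\Tr\, e^{2\pi i\tau(L_0-\frac14)}e^{2\pi i\sigma(\bar L_0-\frac14)}
\end{equation}
converges for $\tau$ and $\sigma$ in the upper half-plane. A Euclidean torus has $\sigma=-\bar\tau$.
\item A state with weights $(h,\bar h)$ and R-symmetry spins $(j,\bar\jmath)$ has $h-\bar h\equiv j+\bar\jmath\pmod1$.
\item The elliptic genus, computed from either side, is that of a K3 surface.
\item Let $X$ be a holomorphic Virasoro primary of integer weight $k$, and let $Z_X$ be the trace above with the zero mode $X_0$ inserted. Then
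\begin{equation}
 Z_X(-1/\tau,-1/\sigma)=\tau^kZ_X(\tau,\sigma).\label{eq:mod}
\end{equation}
\end{enumerate}
Equation (\ref{eq:mod}) is the usual modular covariance, extended from $\sigma=-\bar\tau$ by holomorphy. Until section \ref{s:un} we need it only for $X=1$. Two theories are {\em isomorphic\/} if there is a unitary isomorphism of their operator algebras which identifies the left-moving $N=4$ subalgebras and identifies the right-moving ones.

We write $q=e^{2\pi i\tau}$ and $\lambda=\theta_2^4/\theta_3^4=16q^{1/2}+\ldots$. Recall that
\begin{equation}
 1-\lambda=\theta_4^4/\theta_3^4,\quad \theta_2\theta_3\theta_4=2\eta^3,\quad
 \lambda(-1/\tau)=1-\lambda,\quad \lambda(\tau-1)=\frac{\lambda}{\lambda-1}.
\end{equation}

\subsection{The non-BPS spectrum}\label{ss:char}

The $N=4$ algebra with $c=6$ has three kinds of irreducible unitary NS representation \cite{ET}. These are the vacuum, $V$, a short representation, $M$, with $h=j=\frac12$, and long representations, $W_h$, with $j=0$ and $h>0$. Their characters obey
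\begin{equation}
 \chi_h=q^{h-\frac18}\frac{\theta_3^2}{\eta^3},\qquad
 \chi_V+2\chi_M=\chi_0,\label{eq:char}
\end{equation}
where $\chi_0$ means $\chi_h$ at $h=0$. After spectral flow the Witten indices of $V$, $M$ and $W_h$ are $-2$, $1$ and $0$. The elliptic genus of a K3 surface, with the left-movers flowed to the NS sector, is \cite{EOTY}
\begin{equation}
 -2\chi_V+20\chi_M+\sum_{n\geq1}A_n\chi_n,\qquad A_n=90,462,\ldots.
\end{equation}
It follows that $V\otimes\overline M$ and $M\otimes\overline V$ do not occur, and that $M\otimes\overline M$ occurs 20 times. By property 2, $W_h\otimes\overline M$ and $W_h\otimes\overline V$ occur only for integers $h=n$. If the second has multiplicity $b_n$ then the first has multiplicity $A_n+2b_n$. Using (\ref{eq:char}), together they contribute $\chi_n(\tau)\bigl(A_n\chi_M(\sigma)+b_n\chi_0(\sigma)\bigr)$ to $Z$. The same is true with left and right exchanged.

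Let us call an $N=(4,4)$ primary {\em non-BPS\/} if it has $j=\bar\jmath=0$ and is not the vacuum. As in \cite{LSSWY}, this includes any extra conserved currents. We have found that
\begin{equation}
 Z(\tau,\sigma)=Z_0(\tau,\sigma)+\sum_\cO\chi_{h}(\tau)\chi_{\bar h}(\sigma),
 \label{eq:dec}
\end{equation}
where $\cO$ runs over a basis of non-BPS primaries, with weights $(h,\bar h)$, and {\em the function $Z_0$ is the same for all K3 theories}.

Put $\Delta_\cO=h+\bar h$ and let $\Delta_1>0$ be the least of these numbers. Each $\cO$ has integer spin, and so is a scalar if $\Delta_\cO<1$. Note also that the theory has no states of weight $(\frac12,0)$ or $(0,\frac12)$.

\subsection{The GTVW model}\label{ss:GTVW}

The GTVW model is the $\Z_2$-orbifold of the \sm\ on the $D_4$-torus. It is a K3 theory with current algebra $\su(2)_1^{\oplus6}$ on each side, the first factor being the R-symmetry \cite{NW,GTVW}. We mark its quantities with a star.

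Label the two representations of $\su(2)_1$, of weights $0$ and $\frac14$, by $0,1\in\F_2$. The NS-NS sector contains one representation for each word of the code
\begin{equation}
 \cC_*=\{(a,a),\ (a,a+\one);\ a\in\F_2^6\text{ of even weight}\},
\end{equation}
where $\one=(1,1,1,1,1,1)$. All conformal weights lie in $\frac12\Z$. Since non-BPS primaries have integer spin, {\em their dimensions are all integers}. There are 190 of dimension 1, made up of 30 currents and 160 scalars.

The characters of $\su(2)_1$ are $\alpha/\eta$ and $\beta/\eta$, where $\alpha^2+\beta^2=\theta_3^2$, $\alpha^2-\beta^2=\theta_4^2$ and $2\alpha\beta=\theta_2^2$. Summing over $\cC_*$ gives
\begin{equation}
 Z_*(\tau,\tau)=\frac{\theta_2^{12}+\theta_3^{12}+\theta_4^{12}}{2\eta^{12}}
 =\frac{\theta_3^{12}}{\eta^{12}}-24=\frac{16}{\lambda(1-\lambda)}-24.
\end{equation}
This is the character of the Conway moonshine module, for reasons explained in \cite{TW}. At $\tau=i$ it equals 40.

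\subsection{Comparing two theories}\label{ss:comp}

Now take any K3 theory and subtract. By (\ref{eq:dec}),
\begin{equation}
 f(\tau)=Z(\tau,\tau)-Z_*(\tau,\tau)=\sum_\cO\phi_{\Delta_\cO}-\sum_{\cO_*}\phi_{\Delta_{\cO_*}},
 \qquad \phi_\Delta=q^{\Delta-\frac14}\frac{\theta_3^4}{\eta^6}.
 \label{eq:f}
\end{equation}
We have $f(-1/\tau)=f(\tau)$ and $f(-\bar\tau)=\overline{f(\tau)}$. Under a shift,
\begin{equation}
 \phi_\Delta(\tau-1)=(\lambda(\tau)-1)\,e^{-2\pi i\Delta}\phi_\Delta(\tau).
\end{equation}
The negative terms of (\ref{eq:f}) all have integer dimension, so that
\begin{equation}
 F(\tau)=\frac{f(\tau-1)}{\lambda(\tau)-1}
 =\sum_\cO e^{-2\pi i\Delta_\cO}\phi_{\Delta_\cO}-\sum_{\cO_*}\phi_{\Delta_{\cO_*}}.
 \label{eq:F}
\end{equation}
On the imaginary axis we therefore have
\begin{equation}
 \re F=f-2D,\qquad D=\sum_\cO\sin^2(\pi\Delta_\cO)\,\phi_{\Delta_\cO}\geq0.
 \label{eq:D}
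\end{equation}
The negative terms have dropped out of $D$. Our task is to recover $f$ from $D$.

\section{A Dispersion Relation}\label{s:disp}

The function $z=\lambda(\tau)$ maps the imaginary axis onto the interval $0<z<1$, and we will regard $f$, $D$ and $\phi_\Delta$ as functions on this interval. Modular invariance becomes the crossing relation $f(z)=f(1-z)$, and we are in the setting of \cite{Pau}. We claim no novelty for the kernel used below. Since our $f$ is not a four-point function, however, we will prove everything that we need.

\subsection{The kernel}\label{ss:ker}

Fix $0<w<1$ and put $v=1-w$. Define
\begin{equation}
 r_1=\frac1{z-w},\qquad r_2=\frac1{1-zw},\qquad r_3=-\frac1{zw+v},
\end{equation}
and let $r_i'$ be the same functions with $w$ and $v$ exchanged. The kernel is
\begin{equation}
 \Psi_w(z)=r_1\log\frac zw+r_2\log(zw)+r_3\log\frac{zw}v+(w\leftrightarrow v).
 \label{eq:Psi}
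\end{equation}
It is holomorphic in the upper half-plane and along the positive real axis, where it is real and the apparent poles are removable. On the negative axis its real part, $\Psi_w^{\rm R}$, is given by (\ref{eq:Psi}) with $|z|$ in place of $z$ inside the logarithms.

We need two identities:
\begin{align}
 \Psi_w(1/z)&=-z\Psi_w(z),&&z>0,\label{eq:inv}\\
 \Psi_w(x)+\Psi_w(\hat x)&=\hat x^{-1}\,\Psi_w^{\rm R}(-x/\hat x),&&0<x<1,\quad\hat x=1-x.
 \label{eq:three}
\end{align}
The first follows from $r_1(1/z)=zr_2(z)$, $r_2(1/z)=zr_1(z)$ and $r_3(1/z)=zr_3'(z)$. It shows that $\Psi_w(1)=0$. For the second, substitution gives
\begin{equation}
\begin{aligned}
 (r_1,r_2,r_3)(\hat x)&=-(r_1',r_3,r_2)(x),\\
 \hat x^{-1}(r_1,r_2,r_3)(-x/\hat x)&=(r_3',r_2',r_1')(x).
\end{aligned}
\end{equation}
The coefficients of $r_1(x)$, $r_2(x)$ and $r_3(x)$ on either side of (\ref{eq:three}) are then
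\begin{equation}
 \log\frac{xv}{\hat xw},\qquad\log\frac{xv}{\hat x},\qquad\log\frac x{\hat xv}.
\end{equation}
The primed terms agree by symmetry.

\subsection{Positivity}\label{ss:pos}

Let $0<z<1$ and introduce
\begin{equation}
 p=wv,\quad u=\frac{(1-z)^2}z,\quad u_1=\frac{v^2}w,\quad u_2=\frac{w^2}v,\quad
 g(u)=\frac{1+z}{1-z}\log\frac1z.
\end{equation}
Thus $u_1$ and $u_2$ are the values of $u$ at $z=w$ and $z=v$. Write $g[u,u']$ for $(g(u)-g(u'))/(u-u')$. In (\ref{eq:Psi}) we combine the $r_1$ term with the $r_2$ term, and the $r_3$ term with the $r_3'$ term, using
\begin{equation}
 (z-w)(1-zw)=z(v^2-wu),\qquad(zw+v)(zv+w)=z(1+pu).
\end{equation}
The result is
\begin{equation}
 \Psi_w(z)=\frac{(1-z)\,H(u)}{(zw+v)(zv+w)},\label{eq:PH}
\end{equation}
where
\begin{equation}
 H(u)=g(u)-(w-v)\log\frac wv+(1+pu)\Bigl(\frac vw\,g[u,u_1]+\frac wv\,g[u,u_2]\Bigr).
\end{equation}

First we show that $H$ is increasing. From $1+us(1-s)=(1-s+sz)(1-s+s/z)$ one finds
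\begin{equation}
 g(u)=2+\int_0^1\log\bigl(1+us(1-s)\bigr)\,ds.
\end{equation}
Hence
\begin{equation}
 g[u,u']=\int_0^1ds\int_{1/(s(1-s))}^\infty\frac{dt}{(t+u)(t+u')}
 =\int_4^\infty\frac{\sqrt{1-4/t}\;dt}{(t+u)(t+u')}.
\end{equation}
Differentiating $H$ under the integral sign gives
\begin{equation}
\begin{aligned}
 H'(u)&=\int_4^\infty\frac{\sqrt{1-4/t}}{(t+u)^2}
 \left[1+(pt-1)\Bigl(\frac v{wt+v^2}+\frac w{vt+w^2}\Bigr)\right]dt\\
 &=\int_4^\infty\frac{\sqrt{1-4/t}}{(t+u)^2}\;
 \frac{p(1-p)(2t+1)(t-1)}{(wt+v^2)(vt+w^2)}\,dt>0.
\end{aligned}
\end{equation}
In the second line we used $w^2+v^2=1-2p$ and $w^3+v^3=1-3p$.

It remains to bound $H(0)$. Since $g(0)=2$,
\begin{equation}
 H(0)=2-\frac2p+\frac{w(2+v+2v^2)}{v^2}\log\frac1w+\frac{v(2+w+2w^2)}{w^2}\log\frac1v.
\end{equation}
Write $\log(1/w)=v+\frac12v^2+R(v)$ and $\log(1/v)=w+\frac12w^2+R(w)$, where $R>0$. The terms without $R$ add up to $6p$. The coefficient of $R(v)$ is at least $5w$. Therefore
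\begin{equation}
 H(0)\geq6wv+5wR(v)=w\Bigl(5\log\frac1w+v-\frac52v^2\Bigr)\geq3w\log\frac1w,
\end{equation}
as $v^2\leq v\leq\log(1/w)$. The denominator in (\ref{eq:PH}) is at most 1, and we obtain
\begin{prop}\label{p:pos}
For $z$ and $w$ in the interval $(0,1)$,
\begin{equation}
 \Psi_w(z)\geq3(1-z)\,w\log\frac1w>0.
\end{equation}
\end{prop}

\subsection{The contour integral}\label{ss:con}

The function $\lambda$ maps the hyperbolic triangle with vertices $\tau=i\infty,0,1$ onto the upper half-plane, sending these vertices to $z=0,1,\infty$. Thus (\ref{eq:F}) defines a function $F(z)$ which is holomorphic on the closed upper half-plane, except at these three points. The symmetry $f(1/\bar\tau)=\overline{f(\tau)}$ acts on $x=\lambda(\tau-1)=z/(z-1)$ by $x\mapsto1-\bar x$, that is, by $z\mapsto1/\bar z$. It gives
\begin{equation}
 F(1/\bar z)=-\bar z\,\overline{F(z)}.\label{eq:Finv}
\end{equation}

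We will integrate $\Psi_wF$ around the boundary of the half-plane. Let us first check that the three special points do not contribute. Put $\epsilon=\min(\Delta_1,1)$.

As $z\to0$ we have $F=O(|z|^{2\epsilon-1})$ and $\Psi_w=O(|\log z|)$. As $z\to\infty$, equation (\ref{eq:Finv}) gives $F=O(|z|^{-2\epsilon})$, while $\Psi_w=O(|z^{-1}\log z|)$. Both ends are harmless.

Near $z=1$ write $\tau=-1/\tau'$, with $-1\leq\re\tau'\leq0$ and $T=\im\tau'\to\infty$. Then $|1-z|\sim16e^{-\pi T}$ and $\theta_3^4/\eta^6=O(e^{\pi T/2})$. Also $y=\im\tau$ satisfies $1/y\leq T+1/T$. Bounding the primaries by all states,
\begin{equation}
 \sum_\cO e^{-2\pi y\Delta_\cO}\leq Z(iy,iy)=Z(i/y,i/y)=O(e^{\pi T}),
\end{equation}
and likewise for the GTVW model. Hence $F=O(|1-z|^{-3/2})$. Since $\Psi_w(1)=0$, the integrand is $O(|1-z|^{-1/2})$ and this point is harmless too.

Now take the real part of Cauchy's theorem. There are three contributions.
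\begin{enumerate}
\item By (\ref{eq:inv}) and (\ref{eq:Finv}), the intervals $(0,1)$ and $(1,\infty)$ contribute equally. By (\ref{eq:D}) their sum is $2\int_0^1\Psi_w\,(f-2D)\,dz$.
\item On the negative axis put $z=-x/\hat x$, so that $F=-\hat xf(x)$ is real. By (\ref{eq:three}) and $f(x)=f(\hat x)$, the contribution is
\begin{equation}
 -\int_0^1\hat x^{-1}\Psi_w^{\rm R}(-x/\hat x)f(x)\,dx=-2\int_0^1\Psi_wf\,dx.
\end{equation}
This converges absolutely, since $f=O((x\hat x)^{2\epsilon-1})$.
\item The contour passes above the poles of the $r_3$ and $r_3'$ terms. The first is at $z=-v/w$, with residue $-i\pi/w$, and there $F=-wf(v)=-wf(w)$. The small semicircle gives $-i\pi$ times the residue of the product, which is $\pi^2f(w)$. The second pole gives the same.
\end{enumerate}
The sum must vanish, and the integrals of $f$ cancel. This leaves
\begin{equation}
 f(w)=\frac2{\pi^2}\int_0^1\Psi_w(z)D(z)\,dz.\label{eq:disp}
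\end{equation}
By proposition \ref{p:pos} we may exchange the sum in $D$ with the integral. We have proved
\begin{theorem}\label{t:disp}
For any K3 theory and any $y>0$, with $w=\lambda(iy)$,
\begin{equation}
 Z(iy,iy)=\frac{\theta_3(iy)^{12}}{\eta(iy)^{12}}-24
 +\frac2{\pi^2}\sum_\cO\sin^2(\pi\Delta_\cO)\int_0^1\Psi_w(z)\,\phi_{\Delta_\cO}(z)\,dz.
\end{equation}
Every integral in this sum is strictly positive.
\end{theorem}
This gives the second inequality of (\ref{eq:main}). Equality holds, for one $y$ or for all, precisely when every $\Delta_\cO$ is an integer.

\subsection{The gap}\label{ss:gap}

Put $I=\int_0^1(1-z)D(z)\,dz$. Equation (\ref{eq:disp}) and proposition \ref{p:pos} give
\begin{equation}
 f(w)\geq\frac{6I}{\pi^2}\,w\log\frac1w.\label{eq:log}
\end{equation}
Suppose that no non-BPS primary has dimension below 1. Then (\ref{eq:f}) shows that $f(w)=O(w)$ as $w\to0$. This is compatible with the logarithm in (\ref{eq:log}) only if $I=0$. Thus every $\Delta_\cO$ is an integer. In that case $f=0$, so the list of dimensions is that of the GTVW model. We are left with two alternatives.
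\begin{theorem}\label{t:gap}
For a K3 theory exactly one of the following holds.
\begin{enumerate}
\item There is a non-BPS scalar of dimension less than $1$, and $Z(iy,iy)>Z_*(iy,iy)$ for all $y>0$.
\item Every non-BPS dimension is an integer, $\Delta_1=1$, and $Z(\tau,\tau)=Z_*(\tau,\tau)$.
\end{enumerate}
\end{theorem}

The same argument controls theories which come close to the bound. Suppose $\Delta_1\geq1-\delta$, where $0<\delta\leq\frac12$, and let $K$ stand for various constants independent of the theory. For $y\geq1$ and $w=\lambda(iy)$,
\begin{equation}
 f(w)\leq K\sum_\cO e^{-2\pi y(\Delta_\cO-\frac12)}\leq Ke^{-\pi y+2\pi\delta y}Z(i,i).
\end{equation}
In this range $w\log(1/w)$ is comparable to $ye^{-\pi y}$. Taking $y=1/\delta$ in (\ref{eq:log}) gives $I\leq K\delta Z(i,i)$.

Next, $D/\phi_{1/2}$ is a non-decreasing function of $z$, and $\phi_{1/2}$ lies between two positive constants on $(0,\frac12]$. Comparison with the interval $[\frac14,\frac12]$ then shows that $D\leq KI$ on $(0,\frac14]$. Since $\Psi_{1/2}(z)\leq K\log(1/z)$, equation (\ref{eq:disp}) gives $f(\frac12)\leq KI$. Hence $Z(i,i)-40\leq K\delta Z(i,i)$. Together with theorem \ref{t:disp} this proves
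\begin{prop}\label{p:stab}
There are universal constants $\delta_0>0$ and $K$ such that, if $\Delta_1\geq1-\delta$ with $\delta\leq\delta_0$, then $40\leq Z(i,i)\leq40+K\delta$. Moreover, every non-BPS dimension below a given number $N$ lies within $K_N\sqrt\delta$ of an integer, where $K_N$ depends only on $N$.
\end{prop}

\section{Uniqueness}\label{s:un}

Throughout this section we consider a theory in the second case of theorem \ref{t:gap}. So far we know only its partition function at $\sigma=\tau$, and we wish to identify the theory itself. Both $h+\bar h$ and $h-\bar h$ are integers for the non-BPS primaries. By section \ref{ss:char}, all conformal weights of the theory then lie in $\frac12\Z$.

\subsection{Two trace identities}\label{ss:tr}

For a hermitian left-moving current $J$ of unit norm, let $T_J=\frac12{:}JJ{:}$. Its zero mode satisfies $0\leq L_0^J\leq L_0$ by unitarity. We will apply (\ref{eq:mod}) to $X=1$, with $k=0$, and to the primary $X=T_J-T_{J'}$ built from two such currents, with $k=2$. Define
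\begin{equation}
 U(\tau,\sigma)=\frac{\theta_2(\tau)^2\theta_4(\tau)^2}{\theta_3(\tau)^{4+2k}}\,Z_X(\tau,\sigma).
\end{equation}
As $h\in\frac12\Z$ we have $U(\tau+2,\sigma)=U(\tau,\sigma)$. Also $U(-1/\tau,-1/\sigma)=\pm U(\tau,\sigma)$. Conjugating the first symmetry by the second gives another which acts on $\tau$ alone, and the two generate the action of $\Gamma(2)$. For fixed $\sigma$, therefore, $U$ is a holomorphic function of $\lambda\in\C\setminus\{0,1\}$. It is bounded near $\lambda=0$ because $h\geq0$, and near $\lambda=1$ by the second symmetry. Hence it is entire.

To bound its growth, let $\tau\to1$ inside a fundamental domain and put $y=\im\tau$. Then $|\lambda|$ is comparable to $e^{\pi/y}$, and $\theta_3^{-4}=O(|\lambda|)$. For fixed $s>0$ we have
\begin{equation}
 Z(iy,is)=Z(i/y,i/s)=O(e^{\pi/(2y)}).
\end{equation}
When $k=2$ the insertion costs at most a factor of $h$, and $he^{-2\pi yh}\leq y^{-1}e^{-3\pi yh/2}$. In either case $Z_X=O(y^{-1}e^{2\pi/(3y)})=O(|\lambda|^{3/4})$. Thus $U=O(|\lambda|^{7/4+k/2})$, and {\em $U$ is a polynomial in $\lambda$ of degree at most $1+k/2$}.

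Take $k=0$ and keep the terms with $\bar h=0$. The character of the left-moving chiral algebra has the form
\begin{equation}
 \frac{a+b\lambda}{\sqrt{\lambda(1-\lambda)}}.
\end{equation}
The constants $a$ and $b$ are fixed by the presence of one state of weight 0 and none of weight $\frac12$. The GTVW model obeys the same conditions, so the two characters agree. In particular there are exactly 18 left-moving currents.

Now take $k=2$. The operator $X_0$ annihilates states with $h=0$, so $U$ vanishes at $\lambda=0$, and hence also at $\lambda=1$. It is a multiple of $\lambda(1-\lambda)$, which means that
\begin{equation}
 Z_X=\kappa(\sigma)\,\theta_2^2\theta_4^2=\kappa(\sigma)\,(4q^{1/4}+\ldots)
\end{equation}
for some function $\kappa$. The leading term comes from states with $h=\frac12$. None of these has $\bar h=0$, so the whole $\bar h=0$ part of $Z_X$ vanishes. In particular $X_0$ is traceless on the space of currents. On that space $L_0^J=\frac12J_0^2+J_{-1}J_1$ has trace $\frac12\Tr(\operatorname{ad}J)^2+1$. We conclude that $\Tr(\operatorname{ad}J)^2$ is the same for every $J$ of unit norm.

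\subsection{The current algebra}\label{ss:cur}

By unitarity the currents form a reductive Lie algebra. For a current in a simple factor of level $\ell$ and dual Coxeter number $h^\vee$, we have $\Tr(\operatorname{ad}J)^2=2h^\vee/\ell$. The R-symmetry $\su(2)_1$ is one such factor, since the remaining 15 currents are singlets under it. Thus there are no abelian factors, and $h^\vee=2\ell$ for every simple factor. Each factor then has Sugawara central charge equal to one third of its dimension. The total is 6, and so the stress tensor is the Sugawara tensor.

The simple Lie algebras of dimension at most 15 with even $h^\vee$ are $\su(2)$, $G_2$ and $\su(4)$, of dimensions 3, 14 and 15. The 15 currents therefore form either $\su(2)_1^{\oplus5}$ or $\su(4)_2$.

The supercurrents have weight $\frac32$ and are R-symmetry doublets. In the second case they would require a representation of $\su(4)_2$ with weight in $\frac14+\Z$. The available weights are
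\begin{equation}
 0,\ \tfrac5{16},\ \tfrac5{12},\ \tfrac23,\ \tfrac34,\ \tfrac{13}{16},\ 1,
\end{equation}
and so this case is excluded. The same reasoning applies to the right-movers. The current algebra is $\su(2)_1^{\oplus6}$ on both sides.

\subsection{The charge lattice}\label{ss:lat}

The Cartan currents now account for the whole central charge. Our theory is thus a theory of free bosons and is determined by its charge lattice. This is an integral lattice containing the roots of the twelve $\su(2)$'s, so it is specified by a linear code $\cC\subset\F_2^6\times\F_2^6$. We know the following about $\cC$.
\begin{enumerate}
\item Both halves of each word have even weight, since $h,\bar h\in\frac12\Z$.
\item Any two words $(a,b)$ and $(a',b')$ satisfy $a\cdot a'=b\cdot b'$ in $\F_2$, since the lattice is integral.
\item There are 64 words. Indeed, the ratio of the two $\su(2)_1$ characters tends to 1 as $y\to0$, so that $1=Z(iy,iy)/Z_*(iy,iy)\to|\cC|/64$.
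\item The only nonzero word of the form $(a,0)$ is $(\one,0)$. A word of weight 2 would give a state of weight $(\frac12,0)$ and a word of weight 4 would give too many currents, while $(\one,0)$ is needed for the supercurrents. Similarly the only nonzero word $(0,b)$ is $(0,\one)$.
\end{enumerate}
Let $E\cong\F_2^4$ be the space of even words modulo $\one$, with the symplectic form given by the dot product. By the facts above, $\cC$ is the preimage of the graph of a symplectic automorphism of $E$. The permutation group $S_6$ acts faithfully on $E$ and has the same order, 720, as $\operatorname{Sp}(4,\F_2)$. We may therefore relabel the right-moving factors so that $\cC=\cC_*$.

Suppose that the left and right R-symmetries were factors with different labels, $m$ and $n$. Choose $a$ of weight 2 with $a_m=1$ and $a_n=0$. The ground states of $(a,a)$ would have $h=\bar h$ and $j+\bar\jmath=\frac12$, contradicting property 2 of section \ref{ss:def}. So $m=n$, and after a simultaneous permutation both are the first factor.

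\subsection{The supercurrents}\label{ss:sup}

We have recovered the operator algebra of the GTVW model together with its R-symmetry. It remains to show that it carries only one $N=(4,4)$ structure with this R-symmetry, up to automorphisms.

The states of weight $(\frac32,0)$ form the space $(\C^2)^{\otimes6}$. The four supercurrents are two R-symmetry doublets, and so span $\C^2\otimes Q$ for some two-dimensional subspace $Q\subset(\C^2)^{\otimes5}$. Harvey and Moore \cite{HM} recognized a quantum code in the supercurrents of the GTVW model. Let us see that this is forced on any choice of $Q$.

Let $\cN$ be the vacuum module of the $N=4$ algebra. Its states of weights 1 and 2 are built from the stress tensor and the R-currents, so they are invariant under the group $\SU(2)^5$ generated by the other five factors. They are therefore orthogonal to the fields
\begin{equation}
 X=J^a_m\quad\text{and}\quad X=J_m^aJ_n^b,\qquad m,n\in\{2,\ldots,6\},\quad m\neq n.
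\end{equation}
The operator product of two supercurrents lies in $\cN$, and so their three-point function with any such $X$ vanishes. On $(\C^2)^{\otimes6}$ the zero mode of $X$ is proportional to a Pauli matrix acting on one factor, or to a product of Pauli matrices acting on two. Thus
\begin{equation}
 \langle\psi|P|\psi'\rangle=0\qquad\text{for all }\psi,\psi'\in Q,
\end{equation}
whenever $P$ is a Pauli operator acting nontrivially on one or two of the five factors. This says that $Q$ is a $((5,2,3))$ quantum code.

Rains has shown that any $((5,2,3))$ code is carried to the standard five-qubit code by an element of $\SU(2)^5$ \cite[Corollary 10]{Rai}. This group is generated by zero modes of left-moving currents. It therefore acts by automorphisms of the whole theory, fixing the R-currents and the right-moving chiral algebra. We may use it to carry our left-moving $N=4$ algebra to that of the GTVW model, and then do the same on the right. Combined with theorem \ref{t:gap}, this is our main result.
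\begin{theorem}\label{t:main}
Every K3 theory satisfies
\begin{equation}
 \Delta_1\leq1,\qquad Z(iy,iy)\geq\frac{\theta_3(iy)^{12}}{\eta(iy)^{12}}-24\quad\text{for all }y>0.
\end{equation}
The following are equivalent:
\begin{enumerate}
\item $\Delta_1=1$.
\item The second bound is an equality for some $y>0$.
\item Every non-BPS primary has integer dimension.
\item The theory is isomorphic to the GTVW model.
\end{enumerate}
\end{theorem}

\section{Type II String Theory}\label{s:II}

\subsection{The lightest massive state}

Compactify the type IIA or IIB string on a K3 theory. A non-BPS scalar $\cO$ is bosonic and neutral under the R-symmetry. The vertex operator $\psi^\mu\tilde\psi^\nu\cO\,e^{ik\cdot X}$ therefore survives the GSO projection, just as that of the graviton does. It describes a spin-two particle in six dimensions with $\alpha'm^2=2\Delta_\cO$.

In the GTVW model all NS weights lie in $\frac12\Z$, so every string state has $\alpha'm^2\in2\Z$. The 160 scalars of dimension 1 give $\alpha'm^2=2$. Any other K3 theory has a scalar with $\Delta_\cO<1$. Theorem \ref{t:main} thus has the following meaning in space-time.
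\begin{prop}
A type II string compactified on a K3 theory has, at tree level, a massive spin-two state with $\alpha'm^2\leq2$. The GTVW model is the only K3 theory for which there is no string state with $0<\alpha'm^2<2$.
\end{prop}
In this sense no K3 surface can appear smaller than $\sqrt{\alpha'/2}$.

\subsection{Discussion}

The orbifolds $T^4/\Z_2$ provide a check. Only the unprojected, untwisted trace depends on the torus, and so
\begin{equation}
 Z(\tau,\tau)-Z_*(\tau,\tau)=\frac{\theta_3^4}{2\eta^{12}}\,(\Theta-E_4).
\end{equation}
Here $\Theta$ is the theta function of the Narain lattice with its positive definite metric. At the $D_4$-torus this lattice is $E_8$, whose theta function is the Eisenstein series $E_4$. On this locus our bound says $\Theta\geq E_4$ along the imaginary axis, in agreement with \cite{CKMRV}. Theorem \ref{t:main} shows that the minimum survives in the other 64 directions of (\ref{eq:M}), where no lattice is known to compute the spectrum.

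It is important that the left-movers and right-movers are at the same temperature. As $\sigma\to i\infty$ the partition function is dominated by the left-moving chiral algebra. A generic orbifold $T^4/\Z_2$ has 6 left-moving currents rather than 18, and so $Z<Z_*$ for suitable imaginary $\tau\neq\sigma$. We do not know whether the bound holds on every non-rectangular Euclidean torus.

Finally, we have not shown that every K3 theory is a point of (\ref{eq:M}). We have shown that the smallest one is, and proposition \ref{p:stab} says that any theory with nearly maximal gap has nearly integral low-lying non-BPS dimensions. If $Z(i,i)$ could be shown to attain a minimum on each component of the space of K3 theories, and to have no local minimum above 40, theorem \ref{t:main} would imply that this space is connected.

\end{document}
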